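\documentclass[12pt]{amsart}

\usepackage{enumerate, amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\FIs}{\mathrm{FI}\sharp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Part}{\mathrm{Part}}
\newcommand{\pto}{\rightharpoonup}
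\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\title[A short proof of the structure theorem]{A short proof of the structure theorem for\\ GL-equivariant modules over $\bk[x_1,x_2,\ldots]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden determined the homological structure of finitely generated $\GL_\infty$-equivariant modules over $\bk[x_1,x_2,\ldots]$ in characteristic zero, or equivalently, of FI-modules. Projective modules are injective, every module has a finite injective resolution, and every bounded complex is an extension of a perfect complex by a torsion complex. We give a short proof based on one observation: the functor that freely adjoins an action of partial injections to an FI-module is exact, and its target category is semisimple. The only representation theory needed is Maschke's theorem. We then recover the description of the category of modules modulo torsion by a quiver.
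\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\bk$ be a field of characteristic zero and let $A=\Sym(\bk^\infty)$, with its action of $\GL_\infty$. An $A$-module is always assumed to carry a compatible polynomial action of $\GL_\infty$, and $\Mod_A$ denotes the category of $A$-modules that are finitely generated in the equivariant sense. These are the finitely generated FI-modules of Church, Ellenberg and Farb \cite{CEF}. Sam and Snowden \cite{SS} proved a structure theorem for $\Mod_A$, and deduced from it finiteness results for Hilbert series, regularity and local cohomology. The purpose of this paper is to give a short proof of that theorem.

\subsection{Statement of results}

The structure theorem consists of the four statements that head the list of results in \cite{SS}:
\begin{enumerate}[1.]
\item Every projective $A$-module is injective (Theorem~\ref{thm:projinj}).
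\item Every object of $\Mod_A$ has a finite resolution by finitely generated injectives. Each such injective is the direct sum of a projective module and an injective module of finite length (Theorem~\ref{thm:res}).
\item Every $M \in \rD^b(\Mod_A)$ lies in a unique and functorial exact triangle $M_t \to M \to M_f \to$, with $M_t$ a bounded complex of finite length modules and $M_f$ a bounded complex of finitely generated projectives (Theorem~\ref{thm:triangle}).
\item The classes of the simple modules and of the indecomposable projective modules form a basis of the Grothendieck group of $\Mod_A$ (Corollary~\ref{cor:K}).
\end{enumerate}
Let $\Mod_A^{\tors}$ be the subcategory of finite length modules and let $\Mod_K=\Mod_A/\Mod_A^{\tors}$. In \cite{SS}, the structure theorem rests on a detailed study of $\Mod_K$. Here the order is reversed, and the description of $\Mod_K$ comes afterwards:
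\begin{enumerate}[1.]
\setcounter{enumi}{4}
\item The categories $\Mod_K$ and $\Mod_A^{\tors}$ are equivalent to each other, and to the category of representations of the quiver of horizontal strips (Theorems~\ref{thm:equiv} and~\ref{thm:quiver}).
\end{enumerate}

\subsection{The idea of the proof}

Regard an $A$-module $M$ as a functor on finite sets and injections, and put
\[
LM(X)=\varinjlim_r M(X \sqcup [r])_{S_r}.
\]
In characteristic zero, $L$ is exact. Moreover, \emph{partially defined} injections act on $LM$: the points at which the map is undefined are sent into the auxiliary set $[r]$. In fact, $L$ is left adjoint to the functor that forgets this extra action. Modules with such an action form a semisimple category, and as $A$-modules they are exactly the free ones. Since a functor with an exact left adjoint preserves injectives, we get result~1. The kernel of $M \to LM$ is the torsion submodule, and the cokernel is generated in lower degrees than $M$. Result~2 follows by induction, and results~3 and~4 follow from it formally.

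\subsection{Relation to previous work}

The proof in \cite{SS} uses Olver's theorem on compositions of Pieri maps, explicit injective resolutions of the simple objects of $\Mod_K$, and the construction of a section functor. The simplest earlier proof that we know is due to Gan and Li \cite{GL}. They show that $A$ is injective by an $\operatorname{Ext}$ computation over truncations of $\FI$. They pass to the other projectives by computing the right adjoint of the shift functor on them. A further induction then embeds torsion-free modules into projectives. Another route to results~3 and~4, which has a version in every characteristic, is Nagpal's shift theorem \cite{Nag, LY}. None of these steps is needed here. The formula for $L$ gives both the injectivity and the embedding, and the embedding is functorial.

The ingredients are not new. The functor $L$ is the functor $\alpha$ of Djament and Vespa \cite[\S 3]{DV} (see also \cite[\S 1]{Dj}). They describe it as a colimit of shifts, and show that the kernel and cokernel of the unit have smaller polynomial degree. The coinvariants $M(X \sqcup [r])_{S_r}$ and the classification of modules over partial injections appear in \cite{CEF}. Induction on the generation degree of a cokernel is familiar from \cite{Nag, LY}. Pol and Strickland \cite[\S 9]{PS} deduce injectivity from the exactness of a colimit functor in a related setting. Our contribution is to observe that the exactness of $L$, combined with the semisimplicity of its target, proves the whole structure theorem. We have not seen this argument in the literature. For result~5, the equivalence is obtained as in Gan--Li--Xi \cite{GLX}, and the passage to the quiver is an elementary form of the argument in \cite[\S 3]{SS}.

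\subsection{Analogy with $\bk[t]$}

Sam and Snowden compare $A$-modules with nonnegatively graded $\bk[t]$-modules. There the formula for $L$ reads $(LM)_n=\varinjlim_r M_{n+r}$, so $LM$ is the nonnegative part of $M[t^{-1}]$. Thus $L$ plays the role of inverting $t$, and partial injections play the role of $t^{-1}$.

\subsection{Roadmap}

In \S\ref{sec:background} we recall standard facts, including noetherianity, with proofs. The proof of the structure theorem is in \S\ref{sec:L} and \S\ref{sec:modA}. Result~5 is proved in \S\ref{sec:modK}, which is the only place where Young diagrams play a role. From \cite{SS} we use only the dictionary between $A$-modules and FI-modules.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$, and $\Inj(X,Y)$ for the set of injections $X \to Y$. The irreducible representation of $S_n$ indexed by a partition $\lambda$ of $n$ is $\bM_\lambda$. Coinvariants are denoted by a subscript, and linear duals by a star. Modules are not assumed to be finitely generated unless they are said to lie in $\Mod_A$.

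\section{Background} \label{sec:background}

Everything in this section is well known. We describe $A$-modules in terms of finite sets, introduce the basic projective and injective modules, and classify the modules on which partial injections act.

\subsection{$A$-modules}

Let $\cV$ be the category of functors from finite sets and bijections to vector spaces, that is, of sequences of representations of the groups $S_n$. By Maschke's theorem, $\cV$ is semisimple, and its simple objects are the $\bM_\lambda$. Schur--Weyl duality identifies $\cV$ with the category of polynomial representations of $\GL_\infty$. The algebra $A$ becomes the constant functor $\bk$, and an $A$-module becomes a functor $M$ from finite sets and \emph{injections} to vector spaces \cite[Proposition~1.3.5]{SS}. We use this description from now on. The image of $m \in M(X)$ under an injection $h$ is written $hm$, and $M([n])$ is called the degree $n$ part of $M$.

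An element is {\bf torsion} if some injection kills it. The torsion elements form a submodule $\Gamma M$. A finitely generated torsion module vanishes in large degrees, so the finitely generated torsion modules are exactly the modules of finite length. The simple modules are the $\bM_\lambda$, concentrated in degree $|\lambda|$.

\subsection{Free and cofree modules}

The forgetful functor from $A$-modules to $\cV$ has a left adjoint and a right adjoint. They send $W$ to the {\bf free} and {\bf cofree} modules
\[
(A \otimes W)(X)=\bigoplus_{S \subset X} W(S), \qquad
I(W)(X)=\prod_{n \ge 0} \Hom_{S_n}\big(\bk[\Inj(X,[n])], W([n])\big).
\]
Since $\cV$ is semisimple, free modules are projective and cofree modules are injective. Free modules are torsion-free. Put $P_\lambda=A \otimes \bM_\lambda$ and $I_\lambda=I(\bM_\lambda)$. By adjunction, each has endomorphism ring $\bk$. We call a finite direct sum of modules $P_\lambda$ and $I_\lambda$ a {\bf standard} module.

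For a finite set $Y$, the module $F_Y=\bk[\Inj(Y,-)]$ is free and satisfies $\Hom_A(F_Y,M)=M(Y)$. We write $F_n$ for $F_{[n]}$. A module is {\bf finitely generated in degrees $\le d$} if it is a quotient of a finite direct sum of modules $F_n$ with $n \le d$. For $d<0$, this means that it is zero.

\begin{lemma} \label{lem:torsres}
A module $M$ of finite length has a finite resolution by finite direct sums of modules $I_\lambda$.
\end{lemma}

\begin{proof}
Suppose that $M \ne 0$, and let $t$ be the top degree of $M$. The unit $M \to I(M)$ sends $m$ to the function $h \mapsto hm$. It is injective, and it is bijective in degrees $\ge t$. Its cokernel therefore has finite length and vanishes in degrees $\ge t$. Now use induction on $t$.
\end{proof}

\subsection{Partial injections}

A {\bf partial injection} $f \colon X \pto Y$ is an injection from a subset of $X$, its domain, to $Y$. Finite sets and partial injections form a category $\FIs$, and an {\bf $\FIs$-module} is a functor from $\FIs$ to vector spaces. Every $\FIs$-module has an underlying $A$-module. Conversely, a free module $A \otimes W$ is an $\FIs$-module: $f$ acts on the summand $W(S)$ through the bijection $S \to f(S)$ if $S$ lies in the domain of $f$, and by zero otherwise. The following is \cite[Theorem~4.1.5]{CEF}.

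\begin{proposition} \label{prop:sharp}
The functor $W \mapsto A \otimes W$ is an equivalence from $\cV$ to the category of $\FIs$-modules. In particular, this category is semisimple, and its objects are free as $A$-modules.
\end{proposition}

\begin{proof}
Let $N$ be an $\FIs$-module. For $x \in X$, let $e_x \colon X \pto X$ be the identity map with domain $X \setminus \{x\}$. The $e_x$ are commuting idempotents. Hence $N(X)=\bigoplus_{S \subset X} N(X)_S$, where $e_x$ acts on $N(X)_S$ by $0$ for $x \in S$ and by $1$ for $x \notin S$. Put $W(S)=N(S)_S$.

Let $i \colon S \to X$ be the inclusion of a subset and $p \colon X \pto S$ its partial inverse. Then $pi=\id$, $ip=\prod_{x \notin S} e_x$, and $ie_x=e_xi$ for $x \in S$. So $i$ identifies $W(S)$ with $N(X)_S$, and we obtain an isomorphism of $A$-modules $A \otimes W \to N$. If a partial injection $f$ is undefined at some $x \in S$, then $f=fe_x$ kills $N(X)_S$. Otherwise $fi$ is an injection. Thus the isomorphism respects partial injections. The construction of $W$ is functorial in $N$, and it recovers $W'$ from $A \otimes W'$.
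\end{proof}

\subsection{Noetherianity}

The next result is due to Snowden \cite[Theorem~2.3]{Sno} and to Church--Ellenberg--Farb \cite[Theorem~1.3]{CEF}. It is quoted in both \cite{SS} and \cite{GL}. For completeness we give a proof, along the lines of \cite{CEF, GLnoeth}.

\begin{proposition} \label{prop:noeth}
A submodule of a finitely generated $A$-module is finitely generated.
\end{proposition}

\begin{proof}
It is enough to treat a submodule $N$ of $F_d$. Put $N^{(r)}=N([d] \sqcup [r])_{S_r}$. The space $F_d^{(r)}$ has a basis indexed by the partial injections $[d] \pto [d]$ that are undefined at no more than $r$ points. So the $F_d^{(r)}$ form an increasing chain of bounded dimension. Coinvariants are exact, so the same is true of the $N^{(r)}$, and $N^{(r-1)}=N^{(r)}$ for $r \gg 0$.

Fix such an $r$, put $X=[d] \sqcup [r]$, and let $U$ be the quotient of $N(X)$ by the images of the $N(Y)$ with $Y \subsetneq X$. Then $U^{S_r} \cong U_{S_r}=0$. As a representation of the symmetric group of $X$, the space $U$ is a subquotient of $F_d(X)$, and hence a quotient of it. But $F_d(X)$ is generated by an $S_r$-invariant vector, the inclusion $[d] \to X$. Thus $U=0$. So $N$ is generated in bounded degree, and it is finite dimensional in each degree.
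\end{proof}

\section{The functor $L$} \label{sec:L}

This section contains the main step. We define $L$ by a universal property in \S\ref{ss:defn}. In \S\ref{ss:props} we compute it and read off the three properties that we need.

\subsection{Definition} \label{ss:defn}

Let $M$ be an $A$-module. Define $LM(X)$ to be the vector space spanned by symbols $[g,m]$, for partial injections $g \colon Z \pto X$ and elements $m \in M(Z)$. The symbols are linear in $m$, and are subject to the relations
\[
[gh,m]=[g,hm] \qquad \text{for every injection $h \colon Z' \to Z$ and $m \in M(Z')$.}
\]
The rule $f[g,m]=[fg,m]$ makes $LM$ an $\FIs$-module, and $\eta(m)=[\id,m]$ defines a map of $A$-modules $\eta \colon M \to LM$. If $N$ is an $\FIs$-module, then a map of $A$-modules $\varphi \colon M \to N$ extends uniquely to a map of $\FIs$-modules $LM \to N$, namely $[g,m] \mapsto g\varphi(m)$. Thus
\begin{equation} \label{eq:adj}
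\Hom_A(M,N)=\Hom_{\FIs}(LM,N).
\end{equation}
We put $CM=\coker(\eta)$.

\subsection{Three properties} \label{ss:props}

\begin{proposition} \label{prop:L}
Let $M$ be an $A$-module.
\begin{enumerate}[\rm (a)]
\item The functor $L$ is exact.
\item The kernel of $\eta \colon M \to LM$ is $\Gamma M$.
\item If $M$ is finitely generated in degrees $\le d$, then $LM$ is finitely generated, and $CM$ is finitely generated in degrees $\le d-1$.
\end{enumerate}
\end{proposition}

We first prove the formula from the introduction. The transition maps in it are induced by the inclusions $[r] \subset [r+1]$.

\begin{lemma} \label{lem:formula}
There is an isomorphism $\varinjlim_r M(X \sqcup [r])_{S_r} \to LM(X)$, natural in $M$, whose restriction to the term $r=0$ is $\eta$.
\end{lemma}

\begin{proof}
Let $\pi_r \colon X \sqcup [r] \pto X$ be the identity map with domain $X$. It is invariant under $S_r$, and $\pi_{r+1}$ restricts to $\pi_r$. So $m \mapsto [\pi_r,m]$ defines a map from the colimit to $LM(X)$.

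Conversely, let $g \colon Z \pto X$ be a partial injection. For $r \ge |Z|$, we can lift $g$ to an injection $\tilde{g} \colon Z \to X \sqcup [r]$ with $\pi_r \tilde{g}=g$, by sending the points outside the domain into $[r]$. The lift is unique up to $S_r$. Hence the class of $\tilde{g}m$ in the colimit depends only on $g$ and $m$. As $\tilde{g}h$ is a lift of $gh$, sending $[g,m]$ to this class respects the relations. The two maps are inverse, since $[g,m]=[\pi_r,\tilde{g}m]$ and the identity is a lift of $\pi_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
(a) Direct limits are exact, and so are coinvariants of finite groups in characteristic zero. Apply Lemma~\ref{lem:formula}.

(b) The module $LM$ is free by Proposition~\ref{prop:sharp}, so $\eta$ kills $\Gamma M$. Conversely, suppose that $m \in M(X)$ and $\eta(m)=0$. By Lemma~\ref{lem:formula}, for some $r$ the image $m'$ of $m$ in $M(X \sqcup [r])$ vanishes in the $S_r$-coinvariants. But $m'$ is $S_r$-invariant, and invariants map isomorphically to coinvariants. So $m'=0$, and $m$ is torsion.

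(c) The functors $L$ and $C$ are additive and preserve surjections, so we may take $M=F_n$ with $n \le d$. By \eqref{eq:adj} and Yoneda's lemma, $LF_n(X)$ has a basis consisting of the partial injections $[n] \pto X$. Sorting them by their domains gives a decomposition of $A$-modules
\[
LF_n=\bigoplus_{S \subset [n]} F_S,
\]
in which $\eta$ is the inclusion of the summand $S=[n]$. Thus $CF_n=\bigoplus_{S \subsetneq [n]} F_S$.
\end{proof}

\section{The structure of $\Mod_A$} \label{sec:modA}

We now prove the structure theorem. Results~1 and~2 are in \S\ref{ss:inj}, result~3 is in \S\ref{ss:derived}, and result~4 is in \S\ref{ss:K}.

\subsection{Injective modules} \label{ss:inj}

\begin{theorem} \label{thm:projinj}
Every projective $A$-module is injective.
\end{theorem}

\begin{proof}
A projective module is a summand of a free module $N$, and $N$ is an $\FIs$-module. By \eqref{eq:adj}, the functor $\Hom_A(-,N)$ is the composite of $L$ and $\Hom_{\FIs}(-,N)$. The first is exact by Proposition~\ref{prop:L}(a), and the second by Proposition~\ref{prop:sharp}.
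\end{proof}

In particular, standard modules are injective.

\begin{theorem} \label{thm:res}
Every $M \in \Mod_A$ has a finite resolution by standard modules. The injective objects of $\Mod_A$ are exactly the standard modules.
\end{theorem}

\begin{proof}
Say that $M$ is finitely generated in degrees $\le d$. We use induction on $d$, the case $d<0$ being trivial. Proposition~\ref{prop:L}(b) gives an exact sequence
\begin{equation} \label{eq:seq}
0 \to M/\Gamma M \to LM \to CM \to 0.
\end{equation}
The module $LM$ is free and finitely generated, hence standard. By Proposition~\ref{prop:L}(c), the inductive hypothesis applies to $CM$. So $M/\Gamma M$ has a finite standard resolution. The module $\Gamma M$ has finite length by Proposition~\ref{prop:noeth}, so it has one as well, by Lemma~\ref{lem:torsres}. The horseshoe lemma combines the two into a resolution of $M$.

If $M$ is injective, then it is a summand of the first term of its resolution. It is therefore standard, by the Krull--Schmidt theorem.
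\end{proof}

The proof also computes the local cohomology functors $\rH^i_{\fm}$, which are the right derived functors of $\Gamma$. (Compare \cite{LR}, where shifts are used in place of $L$.)

\begin{corollary} \label{cor:loccoh}
For $M \in \Mod_A$, we have $\rH^i_{\fm}(M)=\Gamma(C^iM)$ for all $i \ge 0$. If $M$ is generated in degrees $\le d$, this vanishes for $i>d$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:torsres}, the higher local cohomology of $\Gamma M$ vanishes. All local cohomology of $LM$ vanishes, as $LM$ is injective and torsion-free. Thus \eqref{eq:seq} gives $\rH^{i+1}_{\fm}(M)=\rH^{i+1}_{\fm}(M/\Gamma M)=\rH^i_{\fm}(CM)$ for $i \ge 0$. Finally, $C^{d+1}M=0$ by Proposition~\ref{prop:L}(c).
\end{proof}

\begin{example}
Let $\fm$ be the augmentation ideal of $A=F_0$, and let $M$ be the kernel of the surjection $F_1 \to \fm$. Since $L$ is exact and kills $A/\fm=\bk$, we have $L\fm=A$ and $LM=\ker(F_1 \oplus A \to A) \cong F_1$. Hence $CM=\fm$ and $C^2M=\bk$. The resulting resolution is $0 \to M \to F_1 \to A \to \bk \to 0$, and the only non-zero local cohomology group is $\rH^2_{\fm}(M)=\bk$.
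\end{example}

\subsection{Torsion and perfect complexes} \label{ss:derived}

An object of $\rD^b(\Mod_A)$ is {\bf torsion} if it is isomorphic to a bounded complex of finite length modules. It is {\bf perfect} if it is isomorphic to a bounded complex of finitely generated projectives.

\begin{theorem} \label{thm:triangle}
Every $M \in \rD^b(\Mod_A)$ lies in an exact triangle $M_t \to M \to M_f \to$ with $M_t$ torsion and $M_f$ perfect. Given such triangles for $M$ and $N$, every morphism $M \to N$ extends uniquely to a morphism of triangles. In particular, the triangle is unique up to unique isomorphism.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:res}, we can represent $M$ by a bounded complex $E$ of standard modules. The terms of $\Gamma E$ are sums of modules $I_\lambda$, and the terms of $E/\Gamma E$ are sums of modules $P_\lambda$. Take $M_t=\Gamma E$ and $M_f=E/\Gamma E$.

A bounded complex of projectives is a bounded complex of injectives, so every morphism to it in the derived category comes from a map of complexes. Its terms are torsion-free, so a map to it from a complex of torsion modules is zero. Thus $\Hom(M_t,N_f[i])=0$ for all $i$. The long exact sequences now give $\Hom(M_t,N_t)=\Hom(M_t,N)$ and $\Hom(M_f,N_f)=\Hom(M,N_f)$. By the first equality, a morphism $M \to N$ restricts uniquely to $M_t \to N_t$. The resulting square extends to a morphism of triangles, whose third component is unique by the second equality.
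\end{proof}

\begin{remark}
The arXiv version of \cite[Theorem~4.6.2(b)]{SS} has an additional clause, stating that a morphism $M \to N$ is determined by the maps $M_t \to N_t$ and $M_f \to N_f$. We have omitted it because it is false: the augmentation $A \to \bk$ is non-zero and induces zero on both pieces.
\end{remark}

\subsection{The Grothendieck group} \label{ss:K}

\begin{corollary} \label{cor:K}
The classes $[\bM_\lambda]$ and $[P_\lambda]$ form a basis of the Grothendieck group of $\Mod_A$.
\end{corollary}

\begin{proof}
They span by Theorem~\ref{thm:res}. Suppose that $\sum a_\lambda [P_\lambda]+\sum b_\lambda [\bM_\lambda]=0$. If some $a_\mu$ is non-zero, choose one with $|\mu|$ maximal. The function $\dim \Hom_A(-,P_\mu)$ is additive by Theorem~\ref{thm:projinj}. It vanishes on torsion modules, and on the $P_\lambda$ with $\lambda \ne \mu$ and $|\lambda| \le |\mu|$. Applying it gives $a_\mu=0$, a contradiction. Counting multiplicities in $\cV$ then shows that every $b_\lambda$ is zero.
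\end{proof}

\section{The categories $\Mod_K$ and $\Mod_A^{\tors}$} \label{sec:modK}

This section proves result~5, and is not needed for the structure theorem. We construct the equivalence in \S\ref{ss:equiv} and identify the quiver in \S\ref{ss:quiver}.

\subsection{The equivalence} \label{ss:equiv}

Let $T \colon \Mod_A \to \Mod_K$ be the quotient functor. Following \cite{GLX}, define an $A$-module $\Phi M$ by $\Phi M(X)=\Hom_A(M,F_X)^*$. Let $D_Y=\bk[\Inj(-,Y)]^*$. This module has finite length, and it is injective because $\Hom_A(M,D_Y)=M(Y)^*$.

\begin{theorem} \label{thm:equiv}
The functor $\Phi$ induces an equivalence $\overline{\Phi} \colon \Mod_K \to \Mod_A^{\tors}$.
\end{theorem}

\begin{proof}
Each $F_X$ is injective and torsion-free, so $\Phi$ is exact and kills torsion modules. Yoneda's lemma gives $\Phi F_Y=D_Y$. It also shows that $\Phi$ maps $\Hom_A(F_Y,F_Z)$ bijectively to $\Hom_A(D_Y,D_Z)$, both being $\bk[\Inj(Z,Y)]$. Any $M \in \Mod_A$ is a quotient of a finite sum of modules $F_Y$, so $\Phi M$ has finite length. We thus obtain an exact functor $\overline{\Phi}$.

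Let $P$ be a finite sum of modules $F_Y$. It has no torsion, and a map to it from a finite colength submodule of $M$ extends uniquely to $M$. Hence $\Hom_K(TM,TP)=\Hom_A(M,P)$. Every short exact sequence in $\Mod_K$ is isomorphic to the image of one in $\Mod_A$ \cite[\S III.1]{Gab}, so $TP$ is injective. By \eqref{eq:seq}, every object of $\Mod_K$ embeds in some $TP$, and is therefore the kernel of a map between two such objects. Similarly, every finite length module is the kernel of a map between finite sums of modules $D_Y$.

Since $\overline{\Phi}$ is exact and is fully faithful on the objects $TP$, it is essentially surjective. Now let $U=\ker(Q^0 \to Q^1)$, where $Q^0$, $Q^1$ and $Q$ are of the form $TP$. Then $\Hom(U,Q)$ is the cokernel of $\Hom(Q^1,Q) \to \Hom(Q^0,Q)$, and the same holds after applying $\overline{\Phi}$. So $\overline{\Phi}$ is bijective on $\Hom(U,Q)$. Writing an arbitrary object $V$ as a kernel as well, we see that it is bijective on $\Hom(U,V)$.
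\end{proof}

\subsection{The quiver} \label{ss:quiver}

Write $\lambda \le \mu$ if $\mu/\lambda$ is a horizontal strip, that is, if $\mu_1 \ge \lambda_1 \ge \mu_2 \ge \lambda_2 \ge \cdots$. This relation is not transitive. Call $(\lambda,\mu,\nu)$ a {\bf chain} if $\lambda \le \mu$, $\mu \le \nu$ and $\lambda \le \nu$. Let $\Part$ be the $\bk$-linear category whose objects are the partitions, with one basis morphism $\gamma_{\lambda\mu} \colon \lambda \to \mu$ for each pair $\lambda \le \mu$. The composite $\gamma_{\mu\nu}\gamma_{\lambda\mu}$ is $\gamma_{\lambda\nu}$ if $\lambda \le \nu$, and is zero otherwise. Let $\Rep(\Part)$ be the category of its representations of finite total dimension.

\begin{theorem} \label{thm:quiver}
The category $\Mod_A^{\tors}$ is equivalent to $\Rep(\Part)$. Its $\bk$-linear auto-equivalences are all isomorphic to the identity, and the automorphism group of its identity functor is $\bk^\times$.
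\end{theorem}

We use two classical facts; see \cite[\S I.5, \S I.7]{Mac} for the first and \cite{OV} for the second.
\begin{itemize}
\item \emph{Pieri's rule.} The multiplicity of $\bM_\mu$ in $P_\lambda$, which equals $\dim \Hom_A(P_\mu,P_\lambda)$, is $1$ if $\lambda \le \mu$ and $0$ otherwise.
\item \emph{Young's seminormal form.} The representation $\bM_\nu$ has a basis $v_t$ indexed by the standard tableaux $t$ of shape $\nu$. For each $j$, the vector $v_t$ lies in the $S_j$-isotypic component given by the shape occupied by $1,\ldots,j$ in $t$. Let $s_i=(i,i+1)$. If $s_it$ is not standard, then $v_t$ is an eigenvector of $s_i$. If $s_it$ is standard, then $s_i$ preserves the span of $v_t$ and $v_{s_it}$, and neither vector is an eigenvector.
\end{itemize}
The following lemma is the form of Olver's theorem \cite[\S 8]{Olv} that we need.

\begin{lemma} \label{lem:nonzero}
If $(\lambda,\mu,\nu)$ is a chain, then the composite of non-zero maps $P_\nu \to P_\mu \to P_\lambda$ is non-zero.
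\end{lemma}

\begin{proof}
Let $\ell$, $m$, $n$ be the sizes of $\lambda$, $\mu$, $\nu$. For $j \le n$, the space $I_\nu([j])$ is the subspace of $\bM_\nu$ fixed by the $s_i$ with $i>j$, and inclusions $[j] \subset [j']$ act by inclusions of subspaces. Since $\lambda \le \nu$, there is a non-zero map $\varphi \colon P_\lambda \to I_\nu$. Choose a non-zero vector $v$ in its image in degree $\ell$. Then $v$ is fixed by the $s_i$ with $i>\ell$, and only tableaux in which $1,\ldots,\ell$ occupy $\lambda$ occur in $v$.

If $t$ occurs in $v$, $i>\ell$, and $s_it$ is standard, then $s_it$ also occurs, for otherwise $s_i$ would fix $v_t$. Such moves connect any two standard fillings of $\nu/\lambda$. Hence $v$ involves a tableau in which $1,\ldots,m$ occupy $\mu$. It follows that $\varphi$ is non-zero on the unique copy of $\bM_\mu$ in $P_\lambda$, and so the composite $P_\mu \to P_\lambda \to I_\nu$ is non-zero. By adjunction, this composite is non-zero on the unique copy of $\bM_\nu$ in $P_\mu$, which lies in the image of $P_\nu$.
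\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
The $P_\lambda$ are finitely generated projective generators. So $M \mapsto (\Hom_A(P_\lambda,M))_\lambda$ identifies $\Mod_A^{\tors}$ with the contravariant linear functors of finite total dimension on the full subcategory formed by the $P_\lambda$. By Pieri's rule, the first claim amounts to finding non-zero maps $g_{\lambda\mu} \colon P_\mu \to P_\lambda$, for $\lambda \le \mu$, such that $g_{\lambda\mu}g_{\mu\nu}=g_{\lambda\nu}$ for every chain.

As in \cite{SS}, let $\tau\mu=(\mu_2,\mu_3,\ldots)$. If $\lambda \le \mu$, then $(\tau\mu,\lambda,\mu)$ is a chain. Choose non-zero maps $b_\mu \colon P_\mu \to P_{\tau\mu}$, with $b_\emptyset=\id$. Put $g_{\emptyset\emptyset}=\id$, and define the other $g_{\lambda\mu}$, by induction on $|\lambda|+|\mu|$, by the equation
\[
g_{\tau\mu,\lambda}\, g_{\lambda\mu}=b_\mu.
\]
This is possible by Lemma~\ref{lem:nonzero}. For a chain $(\lambda,\mu,\nu)$, write $g_{\lambda\mu}g_{\mu\nu}=c(\lambda,\mu,\nu)\,g_{\lambda\nu}$. Then $(\tau\nu,\lambda,\mu)$ is also a chain, and composing with $g_{\tau\nu,\lambda}$ gives $c(\tau\nu,\lambda,\mu)\,b_\nu=c(\lambda,\mu,\nu)\,b_\nu$. Iterating, we find $c(\lambda,\mu,\nu)=c(\emptyset,\emptyset,\emptyset)=1$, as required.

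The category $\Rep(\Part)$ has enough injectives, and by Yoneda's lemma the indecomposable ones form a copy of $\Part^{\mathrm{op}}$. Auto-equivalences and their isomorphisms are determined by their restrictions to these objects, so it suffices to prove the remaining claims for $\Part$. An auto-equivalence of $\Part$ permutes the partitions and preserves $\le$. It commutes with $\tau$, since $\tau\mu$ is the least element of $\{\lambda \mid \lambda \le \mu\}$, and so it fixes $\emptyset$. Each fiber of $\tau$ is ordered like the natural numbers. By induction on the number of rows, every partition is therefore fixed.

The auto-equivalence thus multiplies each $\gamma_{\lambda\mu}$ by a scalar $a(\lambda,\mu)$, and $a(\lambda,\mu)a(\mu,\nu)=a(\lambda,\nu)$ for every chain. After conjugating by scalar automorphisms of the objects, chosen by induction on the number of rows, we may assume that $a(\tau\mu,\mu)=1$ for all $\mu$. Then $a(\lambda,\mu)=a(\tau\mu,\lambda)^{-1}$, so $a=1$ by induction on $|\lambda|+|\mu|$. Finally, an automorphism of the identity functor acts by the same scalar on $\mu$ and on $\tau\mu$, and hence by a single scalar.
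\end{proof}

\end{document}
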